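\documentclass[twoside,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{trace}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iv}{^{-1}}
\newcommand{\NN}{^{N\times N}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\BG}{\mathsf{G}}

\title[Block Toeplitz determinants via circulants]{Block Toeplitz determinants with piecewise continuous symbols: a short proof via circulants}
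\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Basor, Ehrhardt and Virtanen proved that
$$
\det T_n(\phi)\sim G^n n^\Omega E\quad\text{as } n\to\infty
$$
for piecewise smooth matrix symbols $\phi$ whose Toeplitz operator is Fredholm of index zero. We give a short proof of their theorem, with the same hypotheses and the same constants. The continuous factor of the symbol is represented by a block circulant, which is always invertible and has an explicit determinant. The constant $E$ is then identified by Schur complements and a finite rank perturbation. The proof does not use the Szeg\H{o}-Widom theorem, a decomposition of the symbol into exponentials, or analytic continuation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\phi$ be a bounded $N\times N$ matrix function on the unit circle $\T$, with Fourier coefficients $\hat\phi(m)$, and consider the block Toeplitz matrices
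$$
T_n(\phi)=\big(\hat\phi(j-k)\big)_{j,k=0}^{n-1},\qquad n\ge1.
$$
For piecewise smooth $\phi$, Basor, Ehrhardt and Virtanen \cite{BEV} established the formula
\begin{equation}\label{e:intro}
\lim_{n\to\infty}\frac{\det T_n(\phi)}{G^n n^\Omega}=E
\end{equation}
and expressed $E$ as an operator determinant. The purpose of this paper is to prove their theorem in a simpler way.

The starting point is a representation $\phi=\phi_0\phi_1\cdots\phi_R$ in which $\phi_0$ is continuous and each of the other factors is a pure jump. The localization method \cite{B1979} compares $T_n(\phi)$ with $T_n(\phi_0)T_n(\phi_1)\cdots T_n(\phi_R)$, and it requires the factors to be uniformly invertible. When $N\ge2$ this can fail for $T_n(\phi_0)$. The proof in \cite{BEV} therefore treats the invertible case first. It then writes $\phi_0$ as a product of exponentials close to the identity, using either a noncanonical Wiener-Hopf factorization or Gelfand theory and the theorem of Arens, and applies the Szeg\H{o}-Widom theorem to each exponential. The resulting operator determinants are combined by an identity which is proved by analytic continuation in one parameter for each factor.

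Two observations make these steps unnecessary. First, we use the comparison matrix
$$
S_n=C_n(\phi_0)T_n(\phi_1)\cdots T_n(\phi_R),
$$
where $C_n(\phi_0)$ is the block circulant generated by $\phi_0$. The circulant is uniformly invertible simply because $\phi_0$ is invertible, and its determinant is $G^n(1+o(1))$. If the indices are read modulo $n$, so that the two ends of $\{0,\dots,n-1\}$ become neighbors, then $T_n(\phi)-S_n$ converges in trace norm. This gives \eqref{e:intro} at once, with a determinant on $\ell^2(\Z)^N$ as the constant.

Second, the conversion of this constant to the form given in \cite{BEV} is a Schur complement computation, provided that certain compressions are invertible. The computation does not use the Toeplitz structure. We may therefore add a small finite rank operator to the Laurent operator of $\phi_0$, and this makes all the compressions invertible.

The main results are stated in Section \ref{s:main}, and Section \ref{s:prelim} contains the auxiliary facts. The two observations are carried out in Sections \ref{s:first} and \ref{s:final}. In Section \ref{s:duality} we note that the second one also answers a question raised in \cite{BEV}.

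Let us describe the relation to earlier work. For smooth symbols, \eqref{e:intro} is the Szeg\H{o}-Widom theorem \cite{Wi76}; see \cite{BS06} and the survey \cite{BEV2}. The scalar case with jumps is due to Basor \cite{B1978,B1979}, B\"ottcher \cite{Bo82} and Blekher \cite{Blek}, and wider ranges of the jump parameters are treated in \cite{E01,DIK11}. We know of no proof in the block case other than that of \cite{BEV}. From that paper we keep the product representation, the reduction of a pure jump to the scalar case, and a determinant identity for two factors together with its telescoping. We also use Basor's partition of unity \cite{B1979} and Widom's formula for $T_n(ab)$ \cite{Wi76}. All of these are proved again below.

Comparison with circulants is a classical tool for first order asymptotics \cite{Gray}, and it gives exact formulas for banded matrices (see, e.g., \cite[Sect.~6.1]{AK}). The closest earlier substitute for a noninvertible $T_n(\phi_0)$ is the product of matrix exponentials used in \cite{E03} and \cite[Sect.~3]{BE07}. Perturbations that restore invertibility appear in \cite{Wi75a,Wi76}, and trace class perturbations in \cite{Bo82}. An approach by perturbing the symbol is suggested, but not carried out, in \cite[Sect.~5.4]{BEV}.

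\section{Basic definitions and statement of the main results}\label{s:main}

For $a\in L^\infty(\T)\NN$, let $T(a)=(\hat a(j-k))_{j,k\ge0}$ be the Toeplitz operator on $\ell^2(\Z_+)^N$, and put $\tilde a(t)=a(t\iv)$.

Fix $0<\eps<1$ and a set $\Gamma=\{\tau_1,\dots,\tau_R\}$ of $R\ge0$ distinct points of $\T$. We write
$$
\cP=PC^{1+\eps}(\T;\Gamma)\NN
$$
for the algebra of matrix functions which, on each component of $\T\setminus\Gamma$, have a derivative satisfying a H\"older condition with exponent $\eps$. Such functions have one-sided limits $\phi(t\pm0)$ everywhere, and their values on $\Gamma$ play no role. The subalgebra of continuous functions in $\cP$ is denoted by
$$
\cC=C^{1+\eps}_{\mathrm{pw}}(\T;\Gamma)\NN .
$$
The pure jump symbols are
$$
u_{B,\tau}(t)=\exp\big(iB\arg(-t/\tau)\big),\qquad |\arg(\cdot)|<\pi,
$$
where $\tau\in\T$ and $B$ is a matrix or a number.

We call $\phi\in\cP$ \emph{regular} if all the matrices $\phi(t\pm0)$ are invertible and none of the jump ratios $\phi(\tau_k+0)\iv\phi(\tau_k-0)$ has a negative eigenvalue. This is $I$-regularity for $I=(-1/2,1/2)$ in the terminology of \cite{BEV}. The principal logarithm then provides unique matrices $L_k$ with
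$$
e^{2\pi iL_k}=\phi(\tau_k+0)\iv\phi(\tau_k-0)
$$
and with eigenvalues in the strip $|\Re z|<1/2$. For regular $\phi$ put
$$
c=\frac{\det\phi}{\prod_{k=1}^R u_{\tr L_k,\tau_k}},\qquad
w(\phi)=\frac{1}{2\pi i}\int_{\T\setminus\Gamma}d\log\det\phi-\sum_{k=1}^R\tr L_k .
$$
The number $w(\phi)$ is the $I$-winding number of \cite{BEV}. The function $c$ is continuous and has no zeros (Proposition \ref{p:prod}), and $\wind c$ denotes its winding number. The hypothesis of the theorem is any one of the following conditions:
\begin{enumerate}
\item[(i)] $T(\phi)$ is Fredholm of index zero;
\item[(ii)] $T(\tilde\phi)$ is Fredholm of index zero;
\item[(iii)] $\phi$ is regular and $w(\phi)=0$;
\item[(iv)] $\phi$ is regular and $\wind c=0$.
\end{enumerate}
We write $\BG$ for the Barnes $G$-function.

\begin{theorem}[{\cite[Thm.~2.3]{BEV}}]\label{t:main}
For $\phi\in\cP$ the conditions {\rm(i)--(iv)} are equivalent. If they hold, then $\phi$ can be written in exactly one way as
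\begin{equation}\label{e:prod}
\phi=\phi_0\phi_1\cdots\phi_R,\qquad \phi_k=u_{B_k,\tau_k}\quad(1\le k\le R),
\end{equation}
where $\phi_0\in\cC$ is invertible, $\wind\det\phi_0=0$, and the eigenvalues $\beta_k^{(1)},\dots,\beta_k^{(N)}$ of $B_k$ lie in the strip $|\Re z|<1/2$. Furthermore, \eqref{e:intro} holds with
\begin{align*}
G&=\exp\Big(\frac1{2\pi}\int_0^{2\pi}(\log\det\phi_0)(e^{ix})\,dx\Big),\qquad
\Omega=-\sum_{k=1}^R\sum_{j=1}^N\big(\beta_k^{(j)}\big)^2,\\
E&=\det(XY)\prod_{k=1}^R\prod_{j=1}^N\BG\big(1+\beta_k^{(j)}\big)\,\BG\big(1-\beta_k^{(j)}\big).
\end{align*}
Here the logarithm is continuous,
\begin{equation}\label{e:XY}
\begin{aligned}
X&=T(\phi)T(\phi_R)\iv\cdots T(\phi_1)\iv,\\
Y&=T(\phi_1\iv)\iv\cdots T(\phi_R\iv)\iv T(\phi\iv),
\end{aligned}
\end{equation}
the inverses in \eqref{e:XY} exist, and $XY-I$ is trace class.
\end{theorem}

\begin{corollary}[{\cite[Cor.~2.4]{BEV}}]\label{c:main}
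In Theorem \ref{t:main} we have $\det\phi_0=c$ and $\Omega=-\sum_k\tr(L_k^2)$. The constant $E$ vanishes exactly when at least one of $T(\phi)$ and $T(\phi\iv)$ is not invertible.
\end{corollary}

\section{Preliminaries and auxiliary results}\label{s:prelim}

\subsection{Operator-theoretic preliminaries}

We work on $\cH=\ell^2(\Z)^N$ and identify a symbol $a$ with its Laurent operator $(\hat a(j-k))_{j,k\in\Z}$. Products of symbols then correspond to products of operators. For $J\subset\Z$ let $P_J$ be the projection onto the coordinates in $J$. Put $P=P_{[0,\infty)}$ and $Q=I-P$, so that $\cH=Q\cH\oplus P\cH$. For any bounded operator $A$ on $\cH$ define
$$
T(A)=PAP|_{P\cH},\qquad \tT(A)=QAQ|_{Q\cH},\qquad A^\circ=\tT(A)\oplus T(A).
$$
For a symbol $a$, the operator $T(a)$ has its previous meaning, and the reflection $j\mapsto-1-j$ identifies $\tT(a)$ with $T(\tilde a)$. Observe that
\begin{equation}\label{e:circ}
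(AB)^\circ-A^\circ B^\circ=QAPBQ+PAQBP .
\end{equation}
We denote the trace norm by $\|\cdot\|_1$ and write $A\equiv B$ if $A-B$ is trace class.

The following classical results will be used.
\begin{enumerate}
\item[(A)] If $A_n\to A$ and $B_n^*\to B^*$ strongly and $K_n\to K$ in trace norm, then $A_nK_nB_n\to AKB$ in trace norm \cite[Prop.~2.1]{Wi76}.
\item[(B)] On the operators $I+K$ with $K$ trace class, the determinant is multiplicative and continuous in $\|K\|_1$. It equals $\prod(1+\lambda_j)$, taken over the eigenvalues of $K$ with algebraic multiplicities \cite[Ch.~IV]{GK}. In particular, it is invariant under similarity, it equals $1$ if $K^2=0$, and $\det(I+xy)=\det(I+yx)$ if both $xy$ and $yx$ are trace class.
\item[(C)] For $a\in\cP$, the operator $T(a)$ is Fredholm if and only if the matrix $\mu a(t+0)+(1-\mu)a(t-0)$ is invertible for all $t\in\T$ and $0\le\mu\le1$. If in addition $a$ is continuous, then $\ind T(a)=-\wind\det a$ \cite[Sects.~XXIII.5, XXV.3]{GGK}.
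\item[(D)] For a number $\beta$ with $|\Re\beta|<1/2$, Cauchy's determinant formula gives $\det T_n(u_{\beta,\tau})\sim\BG(1+\beta)\BG(1-\beta)\,n^{-\beta^2}$ \cite[Cor.~10.60]{BS06}.
\end{enumerate}

\subsection{Trace class estimates}

All the estimates we need come from the next lemma. Its last assertion is a special case of the easy half of Peller's theorem on trace class Hankel operators \cite[Ch.~6]{Pe}.

\begin{lemma}\label{l:block}
For $f\in\cC$ there is a constant $M$ such that
\begin{equation}\label{e:block}
\|P_JfP_{J'}\|_1\le Mn\,d^{-1-\eps}
\end{equation}
whenever $J$ and $J'$ are intervals of $n$ integers at distance at least $d\ge1$. Consequently $\hat f(m)=O(|m|^{-1-\eps})$, and $PfQ$ and $QfP$ are trace class.
\end{lemma}

\begin{proof}
We use the standard approximation behind Jackson's theorem. Regard $f$ as a $2\pi$-periodic Lipschitz function. Since $f'$ is piecewise H\"older, we have $\|f'(\cdot+h)-f'\|_{L^1}=O(|h|^\eps)$, and integration gives
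$$
\|f(\cdot+h)-f-hf'\|_{L^1}=O(|h|^{1+\eps})\qquad\text{for all real } h.
$$
Take a Schwartz function $\rho$ whose Fourier transform is supported in $(-1,1)$ and equals $1$ near $0$. Then $p(x)=\int\rho(s)f(x+s/d)\,ds$ is a trigonometric polynomial of degree less than $d$. As $\int\rho=1$ and $\int s\rho(s)\,ds=0$, we get $\|f-p\|_{L^1}=O(d^{-1-\eps})$. Now $P_JpP_{J'}=0$, so
$$
P_JfP_{J'}=\frac1{2\pi}\int_0^{2\pi}\big(e^{-i(j-k)x}\big)_{j\in J,\,k\in J'}\otimes(f-p)(x)\,dx .
$$
The first factor of the integrand has rank one and norm $n$, which proves \eqref{e:block}.

The case $n=1$ bounds $\hat f(m)$. Apart from its corner, the quadrant $\{j\ge0>k\}$ is tiled by three squares of side $2^r$ for each $r\ge0$, on which $j-k\ge2^r$. The corresponding blocks have trace norm at most $M2^{-r\eps}$. Hence $PfQ$ is trace class, and the same argument applies to $QfP$.
\end{proof}

\begin{lemma}\label{l:sep}
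If $a,b\in\cP$ have no common jump, then $PaQbP$ and $QaPbQ$ are trace class. Thus $(ab)^\circ\equiv a^\circ b^\circ$.
\end{lemma}

\begin{proof}
Choose a scalar polynomial $q$ which equals $0$ at the jumps of $a$ and $1$ at the jumps of $b$. Then $q$, $aq$ and $(1-q)b$ belong to $\cC$. Lemma \ref{l:block} gives $Qq\equiv qQ$ and
$$
PaQbP\equiv(PaqQ)\,bP+Pa\,\big(Q(1-q)bP\big)\equiv0 .
$$
Now interchange $P$ and $Q$, and use \eqref{e:circ}.
\end{proof}

\subsection{Pure jump symbols}

\begin{proposition}\label{p:pure}
Let $u=u_{B,\tau}$, where the eigenvalues $\beta^{(j)}$ of $B$ lie in the strip $|\Re z|<1/2$. Then $u^\circ$, $(u\iv)^\circ$ and all $T_n(u)$ are invertible, $\sup_n\|T_n(u)\iv\|<\infty$, and
$$
\det T_n(u)\sim\prod_{j=1}^N\BG\big(1+\beta^{(j)}\big)\,\BG\big(1-\beta^{(j)}\big)\,n^{-(\beta^{(j)})^2}.
$$
\end{proposition}

\begin{proof}
A constant similarity does not affect the assertions, so we may take $B$ triangular. Then $\det T_n(u)=\prod_j\det T_n(u_{\beta^{(j)},\tau})$, and (D) applies. Conjugating by $\diag(1,s,\dots,s^{N-1})$, we may also make the off-diagonal entries of $B$ as small as we like. Since
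$$
\Re e^{i\beta x}=e^{-x\Im\beta}\cos(x\Re\beta)>0\qquad(|x|\le\pi,\ |\Re\beta|<1/2),
$$
we can arrange that $u+u^*\ge2\delta I$ for some $\delta>0$. Every compression of $u$ then has an inverse of norm at most $1/\delta$. The same reasoning applies to $u\iv=u_{-B,\tau}$.
\end{proof}

\subsection{The product representation}

\begin{proposition}\label{p:prod}
A regular $\phi\in\cP$ has a unique representation \eqref{e:prod} with invertible $\phi_0\in\cC$ and with the eigenvalues of each $B_k$ in the strip $|\Re z|<1/2$. The matrix $B_k$ is similar to $L_k$, and $\det\phi_0=c$. The partial products $\psi_k=\phi_0\phi_1\cdots\phi_k$ satisfy
\begin{equation}\label{e:index}
\ind\tT(\psi_k)=-\ind T(\psi_k)=\wind c=w(\phi),\qquad 0\le k\le R .
\end{equation}
\end{proposition}

\begin{proof}
We have $u_{B,\tau}(\tau\pm0)=e^{\mp\pi iB}$. For regular $\psi$, the function $\psi u_{B,\tau}\iv$ is therefore continuous at $\tau$ if and only if
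$$
e^{2\pi iB}=\psi(\tau+0)\iv\psi(\tau-0).
$$
Exactly one $B$ with eigenvalues in the strip satisfies this equation. Passing from $\psi$ to $\psi u_{B,\tau}\iv$ replaces the jump ratios at all other points by similar matrices. Removing the jumps of $\phi$ in the order $\tau_R,\dots,\tau_1$ thus determines $B_R,\dots,B_1$ and $\phi_0$ uniquely, and $B_k$ is similar to $L_k$.

It follows that $\det\phi_k=u_{\tr L_k,\tau_k}$, so $\det\phi_0=c$. The increment of $\log\det\phi_k$ along $\T\setminus\{\tau_k\}$ is $2\pi i\tr L_k$, so $w(\phi)=\wind c$. Finally, Lemma \ref{l:sep} gives
\begin{equation}\label{e:mod}
\psi_k^\circ\equiv\phi_0^\circ\phi_1^\circ\cdots\phi_k^\circ,\qquad
(\psi_k\iv)^\circ\equiv(\phi_k\iv)^\circ\cdots(\phi_1\iv)^\circ(\phi_0\iv)^\circ .
\end{equation}
By Proposition \ref{p:pure}, the operators $T(\psi_k)$ and $\tT(\psi_k)$ are Fredholm with the same indices as $T(\phi_0)$ and $T(\tilde\phi_0)$, respectively. These indices are given by (C).
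\end{proof}

The criterion in (C) says precisely that $a$ is regular, and $\tilde\phi$ is regular exactly when $\phi$ is. Hence each of (i)--(iv) implies that $\phi$ is regular, and \eqref{e:index} with $k=R$ shows that the four conditions are equivalent. We assume them from now on. By \eqref{e:mod}, Proposition \ref{p:pure} and Lemma \ref{l:sep}, the operators \eqref{e:XY} are well defined and
\begin{equation}\label{e:XYmod}
X\equiv T(\phi_0),\qquad Y\equiv T(\phi_0\iv),\qquad XY\equiv I .
\end{equation}

\section{Determinant asymptotics: Comparison with a circulant}\label{s:first}

\subsection{Circulants and folding}

Put $P_n=P_{[0,n)}$ and regard $nN\times nN$ matrices as operators on $P_n\cH$, extended by zero. Then $T_n(a)=P_naP_n$. Let $U$ be the shift $(U\xi)_j=\xi_{j-1}$, which commutes with every symbol. The block circulant generated by $f\in\cC$ is
\begin{equation}\label{e:Cn}
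C_n(f)=\Big(\sum_{m\in\Z}\hat f(j-k-mn)\Big)_{j,k=0}^{n-1}=\sum_{m\in\Z}P_nU^{mn}fP_n .
\end{equation}
If $\omega^n=1$ and $v\in\C^N$, it maps $(\omega^{-j}v)_j$ to $(\omega^{-j}f(\omega)v)_j$. So $C_n(f)$ is unitarily equivalent to $\bigoplus_{\omega^n=1}f(\omega)$.

In particular, $C_n(\phi_0)$ is invertible and $\|C_n(\phi_0)\iv\|\le\|\phi_0\iv\|_\infty$. Since $\wind\det\phi_0=0$, the function $g=\log\det\phi_0$ is continuous and piecewise $C^{1+\eps}$. By Lemma \ref{l:block},
\begin{equation}\label{e:detC}
\det C_n(\phi_0)=\exp\sum_{\omega^n=1}g(\omega)=\exp\Big(n\sum_{m\in\Z}\hat g(mn)\Big)=G^n\big(1+O(n^{-\eps})\big).
\end{equation}

We now bring the two ends of $[0,n)$ together. Let $V_n$ be the operator on $\cH$ which leaves the coordinates $0\le j<n/2$ in place, moves each coordinate $n/2\le j<n$ to position $j-n$, and annihilates all others. Then $V_n^*V_n=P_n$, and $V_nV_n^*\to I$ strongly. The operator $V_n'=V_nU^n$ leaves the coordinates $-n/2\le j<0$ in place. Hence
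\begin{equation}\label{e:V}
V_n=V_nP\to P,\qquad V_n'=V_n'Q\to Q\qquad\text{strongly}.
\end{equation}
For an $nN\times nN$ matrix $A_n$ we write
$$
[A_n]=V_nA_nV_n^* .
$$
This folding preserves sums, products, adjoints and norms, and
$$
\det A_n=\det\big(I+[A_n-P_n]\big).
$$

\begin{lemma}\label{l:fold}
Let $a,b\in\cP$ have no common jump, and let $f\in\cC$. Then
\begin{enumerate}
\item[(a)] $[T_n(a)]\to a^\circ$ strongly, together with the adjoints;
\item[(b)] $[T_n(ab)-T_n(a)T_n(b)]\to(ab)^\circ-a^\circ b^\circ$ in trace norm;
\item[(c)] $[C_n(f)-T_n(f)]\to f-f^\circ$ in trace norm.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): We have $[T_n(a)]=V_naV_n^*=V_n'aV_n'^*$, and these operators are uniformly bounded. If $\xi$ has finite support and $n$ is large, then $V_n^*P\xi=P\xi$ and $V_n'^*Q\xi=Q\xi$. By \eqref{e:V},
$$
[T_n(a)]\xi=V_naP\xi+V_n'aQ\xi\to a^\circ\xi .
$$
For the adjoints replace $a$ by $a^*$.

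(b): Since $I-P_n=Q+U^nPU^{-n}$, we obtain Widom's formula in the form
$$
[T_n(ab)-T_n(a)T_n(b)]=V_n(PaQbP)V_n^*+V_n'(QaPbQ)V_n'^* .
$$
Now apply Lemma \ref{l:sep}, \eqref{e:V}, (A) and \eqref{e:circ}.

(c): The term $m=0$ in \eqref{e:Cn} is $T_n(f)$. After folding, the terms $m=\pm1$ contribute
$$
V_n'(QfP)V_n^*+V_n(PfQ)V_n'^*.
$$
By Lemma \ref{l:block} and (A), this tends to $QfP+PfQ=f-f^\circ$ in trace norm. For $|m|\ge2$, the $m$th term is a shifted copy of $P_JfP_n$ with $J=[0,n)-mn$. By \eqref{e:block}, the trace norms of these terms add up to at most
$$
\sum_{|m|\ge2}Mn\big((|m|-1)n\big)^{-1-\eps}=O(n^{-\eps}). \qedhere
$$
\end{proof}

\subsection{The localization theorem}

\begin{theorem}\label{t:loc}
The operator $S=\phi_0\,\phi_1^\circ\cdots\phi_R^\circ$ is invertible on $\cH$, $\phi^\circ S\iv\equiv I$, and
$$
\lim_{n\to\infty}\frac{\det T_n(\phi)}{G^n\prod_{k=1}^R\det T_n(\phi_k)}=\det(\phi^\circ S\iv).
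$$
\end{theorem}

\begin{proof}
Put $S_n=C_n(\phi_0)T_n(\phi_1)\cdots T_n(\phi_R)$. By Proposition \ref{p:pure} and the bound on $C_n(\phi_0)\iv$, the operators $S$ and $S_n$ are invertible and $\sup_n\|S_n\iv\|<\infty$. Lemma \ref{l:fold}(a),(c) shows that $[S_n]\to S$ strongly, together with the adjoints. The identity
$$
[S_n\iv]-V_nV_n^*S\iv=[S_n\iv]\big(S-[S_n]\big)S\iv
$$
then gives $[S_n\iv]\to S\iv$ strongly, and the same argument applies to the adjoints.

Next, write the difference as a telescoping sum,
\begin{align*}
T_n(\phi)-S_n={}&\big(T_n(\phi_0)-C_n(\phi_0)\big)T_n(\phi_1)\cdots T_n(\phi_R)\\
&+\sum_{k=1}^R\big(T_n(\psi_k)-T_n(\psi_{k-1})T_n(\phi_k)\big)T_n(\phi_{k+1})\cdots T_n(\phi_R).
\end{align*}
By Lemma \ref{l:fold} and (A), each term converges in trace norm after folding, and the limits add up to $\phi^\circ-S$. Using (A) once more, we find that
$$
[T_n(\phi)S_n\iv-P_n]=[T_n(\phi)-S_n]\,[S_n\iv]\to\phi^\circ S\iv-I
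$$
in trace norm. Thus $\det T_n(\phi)/\det S_n\to\det(\phi^\circ S\iv)$, and \eqref{e:detC} completes the proof.
\end{proof}

\section{The final derivation of the asymptotics}\label{s:final}

\subsection{An operator determinant identity}

It remains to show that $\det(\phi^\circ S\iv)=\det(XY)$. Call an operator $A$ on $\cH$ \emph{admissible} if both $A$ and $\tT(A)$ are invertible. Block Gaussian elimination on $Q\cH\oplus P\cH$ then gives
\begin{equation}\label{e:LDU}
A=\begin{pmatrix}I&0\\ y_A&I\end{pmatrix}\Delta(A)\begin{pmatrix}I&x_A\\0&I\end{pmatrix},
\end{equation}
where $x_A=\tT(A)\iv QAP$, $y_A=PAQ\,\tT(A)\iv$, and $\Delta(A)$ is block diagonal and invertible. Comparing the upper left entries in \eqref{e:LDU}, and the lower right entries in its inverse, we see that $T(A\iv)$ is invertible and
$$
\Delta(A)=\tT(A)\oplus T(A\iv)\iv .
$$
The next lemma is a version of Jacobi's theorem on complementary minors. For Laurent operators, part (b) is contained in \cite[Prop.~4.8]{BEV}.

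\begin{lemma}\label{l:schur}
\begin{enumerate}
\item[(a)] If $A$ is admissible and $PAQ\equiv QAP\equiv0$, then
$$
\det\big(\Delta(A)A\iv\big)=1 .
$$
\item[(b)] If $A$, $B$, $AB$ are admissible and $QAPBQ\equiv PB\iv QA\iv P\equiv0$, then
$$
\det\big(\Delta(AB)\Delta(B)\iv\Delta(A)\iv\big)=1 .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a): By \eqref{e:LDU}, $\Delta(A)A\iv$ is a product of two operators of the form $I+K$ with $K$ trace class and $K^2=0$.

(b): Put $x=x_A$ and $y=y_B$, and multiply the factorizations \eqref{e:LDU} of $A$ and $B$. The upper left entry of $AB$ and the lower right entry of $(AB)\iv$ are
$$
\tT(AB)=\tT(A)(I+xy)\tT(B),\qquad T\big((AB)\iv\big)=T(B\iv)(I+yx)T(A\iv).
$$
In view of \eqref{e:circ}, the hypotheses say that $xy$ and $yx$ are trace class. Moreover,
$$
\Delta(AB)=\Delta(A)\big((I+xy)\oplus(I+yx)\iv\big)\Delta(B),
$$
and the middle factor has determinant one by (B).
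\end{proof}

\begin{proposition}\label{p:const}
We have $\det(\phi^\circ S\iv)=\det(XY)$.
\end{proposition}

\begin{proof}
Let $F$ be a trace class operator on $\cH$, so small that $\phi_0+F$ is invertible. Put $A_k=(\phi_0+F)\phi_1\cdots\phi_k$ for $0\le k\le R$, and
\begin{align*}
Z_F&=\tT(A_R)\tT(\phi_R)\iv\cdots\tT(\phi_1)\iv,\\
Y_F&=T(\phi_1\iv)\iv\cdots T(\phi_R\iv)\iv T(A_R\iv).
\end{align*}
The operator $X$ is left unchanged. Consider the identity
\begin{equation}\label{e:F}
\det\big((Z_F\oplus X)A_0\iv\big)=\det(XY_F),
\end{equation}
which for $F=0$ is the assertion. The two operators in \eqref{e:F} differ from their values at $F=0$ by $O(\|F\|_1)$ in trace norm. It is therefore enough to prove \eqref{e:F} for some $F$ of arbitrarily small trace norm.

We claim that there are such $F$ for which all the $A_k$ are admissible. Since $A_k\equiv\psi_k$, the operator $\tT(A_k)$ is Fredholm of index zero by \eqref{e:index}. Let $K=QKQ$ be a finite rank operator which maps the kernel of $\tT(A_k)$ bijectively onto a complement of its range and vanishes on the orthogonal complement of the kernel. Adding $sK(\phi_1\cdots\phi_k)\iv$ to $F$ adds $sK$ to $A_k$, and so it makes $\tT(A_k)$ invertible for every $s\ne0$. Start from $F=0$ and do this for $k=0,\dots,R$ in turn. At each step take $s$ so small that $A_0$ and the compressions already treated remain invertible. This proves the claim.

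For such an $F$ the operator $Y_F$ is invertible, and
$$
Z_F\oplus Y_F\iv=\Delta(A_R)\Delta(\phi_R)\iv\cdots\Delta(\phi_1)\iv .
$$
Hence
$$
(Z_F\oplus X)A_0\iv=(I\oplus XY_F)\,D_R\cdots D_1\,\Delta(A_0)A_0\iv,
$$
where
$$
D_k=\Delta(A_k)\Delta(\phi_k)\iv\Delta(A_{k-1})\iv .
$$
Since $A_{k-1}^{\pm1}\equiv\psi_{k-1}^{\pm1}$, Lemma \ref{l:sep} shows that Lemma \ref{l:schur}(b) applies to $A=A_{k-1}$ and $B=\phi_k$. Thus $\det D_k=1$. Lemmas \ref{l:block} and \ref{l:schur}(a) give $\det(\Delta(A_0)A_0\iv)=1$, and \eqref{e:F} follows.
\end{proof}

\subsection{Proof of the main results}

The equivalence of (i)--(iv), the representation \eqref{e:prod}, and the assertions about $X$ and $Y$ were proved in Section \ref{s:prelim}. By Theorem \ref{t:loc} and Proposition \ref{p:const},
$$
\lim_{n\to\infty}\frac{\det T_n(\phi)}{G^n\prod_{k=1}^R\det T_n(\phi_k)}=\det(XY).
$$
Inserting the asymptotics of Proposition \ref{p:pure} gives \eqref{e:intro} with the stated constants. This proves Theorem \ref{t:main}.

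The two formulas in Corollary \ref{c:main} follow from Proposition \ref{p:prod}. The Barnes function vanishes only at the nonpositive integers, so $E\ne0$ if and only if $XY$ is invertible. By \eqref{e:XYmod} and (C), both $X$ and $Y$ are Fredholm of index zero. Their product is therefore invertible exactly when both are, that is, when $T(\phi)$ and $T(\phi\iv)$ are invertible. \hfill$\Box$

\subsection{A remark on the duality formula}\label{s:duality}

In \cite[Sect.~5.4]{BEV} the authors ask for the range of validity of the identity
\begin{equation}\label{e:dual}
\det T(\tilde\phi)T(\tilde\phi_R)\iv\cdots T(\tilde\phi_0)\iv
=\det T(\phi_0\iv)\iv\cdots T(\phi_R\iv)\iv T(\phi\iv),
\end{equation}
where $\phi=\phi_0\phi_1\cdots\phi_R$. They prove it under a deformation hypothesis on the factors, which the argument above removes.

Let $\phi_0,\dots,\phi_R$ be arbitrary invertible elements of $L^\infty(\T)\NN$ such that every $T(\tilde\phi_k)$ is invertible, and put $\psi_k=\phi_0\cdots\phi_k$. Assume only that the Hankel products $Q\psi_{k-1}P\phi_kQ$ and $P\phi_k\iv Q\psi_{k-1}\iv P$ are trace class for $1\le k\le R$. By \eqref{e:circ}, both sides of \eqref{e:dual} are defined and each $\tT(\psi_k)$ is Fredholm of index zero. So we can choose $F$ as in the proof of Proposition \ref{p:const}. Lemma \ref{l:schur}(b) gives $\det(D_R\cdots D_1)=1$, which means that
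\begin{multline*}
\det\tT(A_R)\tT(\phi_R)\iv\cdots\tT(\phi_1)\iv\tT(A_0)\iv\\
=\det T(A_0\iv)\iv T(\phi_1\iv)\iv\cdots T(\phi_R\iv)\iv T(A_R\iv).
\end{multline*}
Letting $\|F\|_1\to0$ yields \eqref{e:dual}.

\end{document}
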